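\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\let\eps\varepsilon
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\sR}{\mathscr R}
\newcommand{\bG}{\mathbb G}
\newcommand{\bT}{\mathbb T}
\newcommand{\tp}{{}^t}

\title[Relative entropy for Korteweg systems]{On the Relative Entropy for
Navier-Stokes-Korteweg and Euler-Korteweg Systems: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the relative entropy inequality [due to D.~{\sc Bresch},
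M.~{\sc Gisclon} and I.~{\sc Lacroix-Violet} (2017)] for the Euler-Korteweg system and for
the Navier-Stokes-Korteweg system with viscosities satisfying the BD relation. The weak
solutions, the functional, the range of exponents and the dependence of the constant on the
viscosity are those of the original result. The earlier proof handles the pressure through
a generalization of an identity [of D.~{\sc Bresch}, P.~{\sc Noble} and J.-P.~{\sc Vila}
(2016)] and through estimates on two auxiliary modulated quantities. We show that, in the
presence of capillarity, this whole step can be replaced by Young's inequality. With a
complex velocity, the stress terms of both systems reduce to the completion of one square,
and the only estimate needed on the density is a tangent line inequality. Weak-strong
uniqueness and the convergence of quantum Navier-Stokes solutions to a dissipative solution
of the quantum Euler system follow.
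\end{abstract}

\maketitle

\section{Introduction}

Korteweg systems describe compressible fluids whose energy depends on the gradient of the
density, such as capillary and quantum fluids. Their weak solutions may contain vacuum and
are too rough to be compared by subtracting the equations. The usual substitute is the
relative entropy method, which goes back to \cite{Da}. It was developed in \cite{FJN} for
compressible flows with constant viscosities, in \cite{BNV} for a viscosity linear in the
density, and in \cite{DFM,GLT} for Korteweg fluids. In \cite{BGL}, D.~{\sc Bresch},
M.~{\sc Gisclon} and I.~{\sc Lacroix-Violet} proved a relative entropy inequality for
power-law capillarities, with or without viscosity. They deduced weak-strong uniqueness, and
they showed that the inviscid limit of the quantum Navier-Stokes system is a dissipative
solution in the spirit of \cite{L}.

The purpose of this paper is to give a simpler proof of these results. The computation of
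\cite{BGL} has since been adapted to high friction limits in \cite{CL}, to constant
capillarity in \cite{CaDo}, and to non-monotone pressures in \cite{CG}. The last paper also
obtains weak-strong uniqueness for more exponents, with another functional and another class
of solutions. A different notion of dissipative solution for quantum fluids is studied in
\cite{BaTa}. We know of no shorter proof of the inequality of \cite{BGL} than the original
one.

Let us describe the models. We work on the torus $\Omega$ of dimension $d\ge1$. The
conventions on operators are collected in Section \ref{sec_op}.

\medskip

\noindent{\bf The two systems.} The pressure, the viscosities and the drift velocity $v$ are
given by
$$p(\rho)=\rho^\gamma,\qquad \mu(\rho)=\rho^\theta,\qquad
\lambda(\rho)=2(\rho\mu'(\rho)-\mu(\rho))=2(\theta-1)\mu(\rho),\qquad
\rho v=\nabla\mu(\rho),$$
where $\theta=(s+3)/2$. As in \cite{BGL}, we assume throughout that $\gamma>1$, $s\ge-1$ and
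$\gamma\ge s+2$, that is,
\begin{equation}\label{range}
\gamma>1,\qquad 1\le\theta\le\frac{\gamma+1}2 .
\end{equation}
For $0\le\nu<\eps$, the equations are
\begin{align}
&\partial_t\rho+\dive(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p(\rho)
 =2\nu\dive(\mu(\rho)D(u))+\nu\nabla(\lambda(\rho)\dive u)\nonumber\\
&\hspace{5.6cm}+\eps^2\Bigl[\dive(\mu(\rho)\nabla v)
 +\frac12\nabla(\lambda(\rho)\dive v)\Bigr].\label{mom}
\end{align}
By the generalized Bohm identity of \cite{BCNV}, the bracket is the Korteweg force
$\rho\nabla(K\Delta\rho+\frac12K'|\nabla\rho|^2)$ with $K(\rho)=\theta^2\rho^s$. This is the
Euler-Korteweg system if $\nu=0$ and the Navier-Stokes-Korteweg system if $\nu>0$. The choice
$s=-1$ gives the quantum Euler and quantum Navier-Stokes systems. The initial data satisfy
\begin{equation}\label{data}
0\le\rho_0\in L^\gamma(\Omega),\qquad \rho_0v_0=\nabla\mu(\rho_0),\qquad
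\sqrt{\rho_0}\,u_0,\ \sqrt{\rho_0}\,v_0\in L^2(\Omega).
\end{equation}

\medskip

\noindent{\bf The augmented system.} Put $\kappa=\sqrt{\eps^2-\nu^2}$. The unknowns of
\cite{BGL} are the effective velocity $w=u+\nu v$ and the rescaled drift $\bar v=\kappa v$
(the bar is not a conjugation). We gather them into
$$z=w+i\bar v=u+\zeta v,\qquad \zeta=\nu+i\kappa,\qquad|\zeta|=\eps .$$
The two velocity equations then merge into
\begin{equation}\label{complex}
\partial_t(\rho z)+\dive(\rho z\otimes u)+\nabla p(\rho)
=\dive\bigl(\mu(\rho)\,\cA\nabla z\bigr),
\end{equation}
where $\cA$ is a linear map on matrices with constant coefficients. For $\nu=0$, the complex
velocity is that of S.~{\sc Benzoni-Gavage}, R.~{\sc Danchin} and S.~{\sc Descombes}
\cite{BDD}. Real effective velocities of the same kind are used when $\nu\ge\eps$, see for
instance \cite{GHMZ}.

\medskip

\noindent{\bf Main objectives.} The central result is Theorem \ref{main}. It states that the
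relative entropy $\cE$ between a weak solution and a regular pair satisfies
$$\cE(t)-\cE(0)\le C\Bigl(1+\frac{\nu}{\eps^2-\nu^2}\Bigr)\int_0^t\cE(\xi)\,d\xi+b^\nu(t),$$
where $C$ does not depend on $\nu$, and $b^\nu=0$ if the regular pair solves the equations.
This contains the relative entropy estimates of \cite[Sections 3 and 4]{BGL}. The statement,
the augmented unknowns and the functional are due to those authors, and the choice of test
functions is the classical one of \cite{FJN}. The proof is simpler for three reasons.

The first concerns the term by which the pressure and the viscosity interact. In \cite{BGL}
it is rewritten by a nonlinear extension of an identity of \cite{BNV}. This produces two
auxiliary functions $\phi_1(\rho|r)$ and $\phi_2(\rho|r)$, each of which has to be compared
with the relative internal energy. Such an identity is natural in \cite{BNV}, where there is
no capillarity. Here the functional controls the modulated drift velocity with the weight
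$\eps^2-\nu^2$, and Young's inequality is enough. It gives the same factor
$\nu/(\eps^2-\nu^2)$, and neither the identity nor the auxiliary functions are needed.

The second concerns the stress. In \eqref{complex}, only the symmetric part of $\cA$ has to
be computed. There is no need to separate shear from bulk terms, viscous from capillary
terms, or $\nu=0$ from $\nu>0$. After one square is completed, the error is linear in the
modulations of $v$ and of $\rho^{\theta-1}$.

The third concerns the density. Instead of splitting its range into essential and residual
sets, we use only the inequality
$$x\,(x^a-1)^2\le x^\gamma-1-\gamma(x-1),\qquad x\ge0,\quad 0\le a\le\frac{\gamma-1}2 .$$
It is applied with $a=\theta-1$ and with $a=(\gamma-\theta)/2$. Condition \eqref{range} says
precisely that both exponents are admissible.

No estimate from \cite{BGL} is used. As in that paper, the results apply to given weak
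solutions. We do not discuss their existence, for which we refer to \cite{LaVa} in the
quantum case.

\medskip

Section \ref{sec_weak} derives \eqref{complex} and defines weak solutions. Section
\ref{sec_rel} proves the relative entropy inequality and deduces weak-strong uniqueness.
Section \ref{sec_lim} treats the viscous limit. The Appendix contains the elementary
inequality above, the correspondence with the definitions of \cite{BGL}, and the notation.

\section{Complex formulation, energy estimate and weak solutions}\label{sec_weak}

Complex vectors and matrices carry their \emph{real} Euclidean scalar products, denoted by
$\cdot$ and $:$ respectively. For a complex matrix $N$, set
$$\cB N=N+(\theta-1)(\Tr N)\,{\rm Id},\qquad \cA N=\cB\,(\nu N-i\kappa\,\tp N),$$
and $|N|_\cB^2=\cB N:N=|N|^2+(\theta-1)|\Tr N|^2\ge0$. The map $\cB$ and the transposition
are symmetric, multiplication by $i$ is skew-symmetric, and these three maps commute. Hence
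\begin{equation}\label{sym}
\cA+\cA^*=2\nu\cB .
\end{equation}
For a matrix field $\Phi$ which is Lipschitz in space, we write
\begin{equation}\label{L}
L_\rho\Phi=\Phi\,v+\rho^{\theta-1}\dive\Phi,\qquad\hbox{so that}\qquad
\dive(\mu(\rho)\Phi)=\rho\,L_\rho\Phi .
\end{equation}
Finally, let
$$H(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad
g(\rho)=\frac{p'(\rho)}{\mu'(\rho)}=\frac\gamma\theta\,\rho^{\gamma-\theta}.$$

\medskip

\noindent{\bf Regular pairs.} Let
$X=L^\infty(0,T;W^{2,\infty}(\Omega))\cap W^{1,\infty}(0,T;L^\infty(\Omega))$. We call
$(r,U)$ a \emph{regular pair} if $r$ is bounded above and below by positive constants,
$$\partial_tr+\dive(rU)=0,\qquad U\in X,\qquad V:=\nabla\mu(r)/r\in X .$$
Then $r$, $U$ and $V$ are Lipschitz in $(t,x)$. We put $W=U+\nu V$, $\bar V=\kappa V$ and
$Z=W+i\bar V$, and we define $L_r$ by \eqref{L} with $(r,V)$ in place of $(\rho,v)$. The
residual of the pair in \eqref{mom} is the bounded function
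$$\sR^\nu=r(\partial_tU+\nabla U\,U)+\nabla p(r)
-\dive\bigl(\mu(r)\,\cB(\nu\nabla U+\nu\,\tp\nabla U+\eps^2\nabla V)\bigr).$$
A \emph{strong solution} is a regular pair with $\sR^\nu=0$.

\begin{prop}\label{prop_Z}
Every regular pair satisfies
\begin{equation}\label{eqZ}
\partial_tZ+\nabla Z\,U+\nabla H'(r)=L_r\cA\nabla Z+\sR^\nu/r .
\end{equation}
\end{prop}

\begin{proof}
We have $V=\nabla h(r)$ with $h'(r)=\mu'(r)/r$, so $\nabla V$ is symmetric. The mass equation
gives $\partial_th(r)+U\cdot V+\mu'(r)\dive U=0$. Taking the gradient and using
$\nabla\mu'(r)=(\theta-1)V$, we find
\begin{equation}\label{eqV}
\partial_tV+\nabla V\,U=-\tp\nabla U\,V-(\theta-1)(\dive U)V
-\theta r^{\theta-1}\nabla\dive U=-L_r\cB\,\tp\nabla U .
\end{equation}
Add $\zeta$ times \eqref{eqV} to the definition of $\sR^\nu$ divided by $r$. Since
$\eps^2=(\nu-i\kappa)\zeta$,
$$\nu\nabla U+(\nu-\zeta)\,\tp\nabla U+\eps^2\nabla V=\nu\nabla Z-i\kappa\,\tp\nabla Z ,$$
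and \eqref{eqZ} follows because $\nabla p(r)=r\nabla H'(r)$.
\end{proof}

Strong solutions therefore solve \eqref{complex}. Multiplying that equation by $z$ and using
\eqref{sym}, one sees that they satisfy
$$\frac{d}{dt}\int_\Omega\Bigl(\frac12\rho|z|^2+H(\rho)\Bigr)
+\nu\int_\Omega\bigl(\mu(\rho)|\nabla z|_\cB^2+\rho g(\rho)|v|^2\bigr)=0 .$$
This is the energy balance if $\nu=0$, and an entropy balance of the type introduced in
\cite{BDZ} if $\nu>0$.

\medskip

\noindent{\bf Global weak solutions.} A triple $(\rho,u,v)$ has \emph{finite energy} if
$$0\le\rho\in L^\infty(0,T;L^\gamma(\Omega)),\qquad \rho v=\nabla\mu(\rho),\qquad
\sqrt\rho\,u,\ \sqrt\rho\,v\in L^\infty(0,T;L^2(\Omega)).$$
Since $2\theta-1\le\gamma$, the function $\mu(\rho)z=\rho^{\theta-1/2}\sqrt\rho\,z$ then
belongs to $L^\infty(0,T;L^1(\Omega))$. The product $\mu(\rho)\nabla z$ is understood as the
distribution $\bG=\nabla(\mu(\rho)z)-\rho z\otimes v$, which acts on Lipschitz fields by
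\begin{equation}\label{G}
\langle\bG,\Phi\rangle=-\int_\Omega\rho\,z\cdot L_\rho\Phi .
\end{equation}
The next definition is that of \cite[Section 2]{BGL} in complex notation; see Section
\ref{sec_dict}. Values at $t=0$ are always computed from the data \eqref{data}.

\begin{defi}\label{def_weak}
A finite energy triple is a \emph{weak solution} if the following conditions hold.

(i) For smooth real $\psi$, smooth complex vector fields $\varphi$ and a.e.\ $t\in(0,T)$,
\begin{align}
\Bigl[\int_\Omega\rho\psi\Bigr]_0^t
&=\int_0^t\!\!\int_\Omega\rho\,(\partial_t\psi+u\cdot\nabla\psi),\label{wmass}\\
\Bigl[\int_\Omega\rho z\cdot\varphi\Bigr]_0^t
&=\int_0^t\!\!\int_\Omega\bigl(\rho z\cdot(\partial_t\varphi+\nabla\varphi\,u)
+p(\rho)\dive\re\varphi\bigr)-\int_0^t\langle\bG,\cA^*\nabla\varphi\rangle .\label{wmom}
\end{align}

(ii) If $\nu>0$, then $\bG=\sqrt{\mu(\rho)}\,\bT$ for some $\bT\in L^2((0,T)\times\Omega)$.

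(iii) For a.e.\ $t\in(0,T)$,
\begin{equation}\label{entropy}
\Bigl[\int_\Omega\Bigl(\frac12\rho|z|^2+H(\rho)\Bigr)\Bigr]_0^t
+\nu\int_0^t\!\!\int_\Omega\bigl(|\bT|_\cB^2+\rho g(\rho)|v|^2\bigr)\le0 .
\end{equation}
When $\nu=0$, every term with a factor $\nu$ is omitted, here and below.
\end{defi}

\noindent{\it Two elementary properties.} First, all the coefficients in
\eqref{wmass}--\eqref{G} and \eqref{wmom} are integrable. By mollification and dominated
convergence, \eqref{wmass} and \eqref{wmom} extend to Lipschitz $\psi$ and to $\varphi\in X$.
In the same way, $\langle\bG,\Phi\rangle=\int_\Omega\sqrt{\mu(\rho)}\,\bT:\Phi$ for Lipschitz
$\Phi$ when $\nu>0$.

Second, if $0\le f\in W^{1,1}(\Omega)$, $q\ge1$, and $f^q$ and $f^{q-1}\nabla f$ are
integrable, then $\nabla f^q=qf^{q-1}\nabla f$. Indeed, this holds for $\min(f,k)$, and one
lets $k\to\infty$. When $\nu>0$, the function $\rho g(\rho)v$ is integrable, by
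\eqref{entropy} and the bound $\rho g(\rho)\le\gamma(1+\rho^\gamma)$. Taking $f=\mu(\rho)$
and $q=\gamma/\theta$, we get
\begin{equation}\label{chain}
\nabla p(\rho)=\rho\,g(\rho)\,v\qquad\hbox{if }\nu>0 .
\end{equation}

\section{The two Korteweg systems: relative entropy and dissipative solutions}
\label{sec_rel}

\subsection{The relative entropy inequality}

Let $(\rho,u,v)$ be a weak solution and $(r,U)$ a regular pair. We set
$$H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r),\qquad e=\frac12\rho|z-Z|^2+H(\rho|r),$$
and we define the relative entropy and the contribution of the residual by
\begin{align*}
\cE(t)&=\int_\Omega e(t)
+\nu\int_0^t\!\!\int_\Omega\bigl|\bT-\sqrt{\mu(\rho)}\,\nabla Z\bigr|_\cB^2,&
b^\nu(t)&=\int_0^t\!\!\int_\Omega\frac\rho r\,\sR^\nu\cdot(W-w).
\end{align*}
Since $|z-Z|^2=|w-W|^2+|\bar v-\bar V|^2$, this is the functional $\cE_{EuK}$ of \cite{BGL}
if $\nu=0$. If $\nu>0$, it is their functional $\cE_{NSK}$, with its full dissipative part.

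\begin{prop}\label{prop_rel}
For a.e.\ $t\in(0,T)$,
$$\cE(t)-\cE(0)\le b^\nu(t)+\int_0^t\!\!\int_\Omega(Q_1+Q_2+Q_3),$$
where
\begin{align*}
Q_1&=\rho\,(Z-z)\cdot\bigl(\nabla Z\,(u-U)-(L_\rho-L_r)\cA\nabla Z\bigr),\\
Q_2&=-(\gamma-1)H(\rho|r)\dive U,\\
Q_3&=-\nu\rho\,\bigl(g(\rho)v-g(r)V\bigr)\cdot(v-V).
\end{align*}
\end{prop}

\begin{proof}
Since $rH'(r)-H(r)=p(r)$,
$$e=\Bigl(\frac12\rho|z|^2+H(\rho)\Bigr)+\rho\Bigl(\frac12|Z|^2-H'(r)\Bigr)
-\rho z\cdot Z+p(r).$$
We apply \eqref{entropy}, then \eqref{wmass} with $\psi=\frac12|Z|^2-H'(r)$, and
\eqref{wmom} with $\varphi=Z$. This gives
\begin{equation}\label{start}
\Bigl[\int_\Omega e\Bigr]_0^t\le
\int_0^t\!\!\int_\Omega\rho\,(Z-z)\cdot(\partial_tZ+\nabla Z\,u)+\int_0^t(I_1+I_2),
\end{equation}
with
\begin{align*}
I_1&=\langle\bG,\cA^*\nabla Z\rangle-\nu\int_\Omega|\bT|_\cB^2,\\
I_2&=\int_\Omega\bigl(\partial_tp(r)-\rho\,(\partial_t+u\cdot\nabla)H'(r)
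-p(\rho)\dive W-\nu\rho g(\rho)|v|^2\bigr).
\end{align*}

\noindent{\it The stress.} By \eqref{sym} and \eqref{G},
$$\langle\bG,\cA^*\nabla Z\rangle=2\nu\int_\Omega\sqrt{\mu(\rho)}\,\bT:\cB\nabla Z
+\int_\Omega\rho z\cdot L_\rho\cA\nabla Z .$$
By \eqref{sym}, \eqref{L} and an integration by parts,
$$\nu\int_\Omega\mu(\rho)|\nabla Z|_\cB^2=\int_\Omega\mu(\rho)\,\cA\nabla Z:\nabla Z
=-\int_\Omega\rho Z\cdot L_\rho\cA\nabla Z .$$
Completing the square, we obtain
\begin{equation}\label{I1}
I_1=-\nu\int_\Omega\bigl|\bT-\sqrt{\mu(\rho)}\,\nabla Z\bigr|_\cB^2
-\int_\Omega\rho\,(Z-z)\cdot L_\rho\cA\nabla Z .
\end{equation}

\noindent{\it The pressure.} The mass equation for $r$ yields
$$(\partial_t+U\cdot\nabla)H'(r)=-p'(r)\dive U,\qquad
\int_\Omega\partial_tp(r)=\int_\Omega(p(r)-rp'(r))\dive U .$$
Moreover $p(\rho)-p(r)-p'(r)(\rho-r)=(\gamma-1)H(\rho|r)$. Writing $W=U+\nu V$ and using
\eqref{chain} to integrate $\nu p(\rho)\dive V$ by parts, we find
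$$I_2=\int_\Omega\bigl(\rho\,(U-u)\cdot\nabla H'(r)+Q_2-\nu\rho g(\rho)\,v\cdot(v-V)\bigr).$$
Now $U-u=\re(Z-z)+\nu(v-V)$, and $\nabla H'(r)=g(r)V$ is real. Therefore
\begin{equation}\label{I2}
I_2=\int_\Omega\bigl(\rho\,(Z-z)\cdot\nabla H'(r)+Q_2+Q_3\bigr).
\end{equation}

Insert \eqref{I1} and \eqref{I2} in \eqref{start}, and move the square to the left-hand
side. By \eqref{eqZ}, the factor of $\rho(Z-z)$ is
$$\partial_tZ+\nabla Z\,u+\nabla H'(r)-L_\rho\cA\nabla Z
=\sR^\nu/r+\nabla Z\,(u-U)-(L_\rho-L_r)\cA\nabla Z .$$
Since $\sR^\nu$ is real, this is the result.
\end{proof}

In what follows, $M$ is a common bound for $\eps$, $r$, $1/r$ and the norms of $U$ and $V$ in
$L^\infty(0,T;W^{2,\infty}(\Omega))$.

\begin{theorem}\label{main}
Assume \eqref{range} and $0\le\nu<\eps$. There is a constant $C=C(d,\theta,\gamma,M)$ such
that every weak solution and every regular pair satisfy, for a.e.\ $t\in(0,T)$,
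$$\cE(t)-\cE(0)\le F^\nu\int_0^t\cE(\xi)\,d\xi+b^\nu(t),\qquad
F^\nu=C\Bigl(1+\frac\nu{\eps^2-\nu^2}\Bigr).$$
In particular, the inequality holds with $b^\nu=0$ if $(r,U)$ is a strong solution.
\end{theorem}

\begin{proof}
Since $\int_\Omega e\le\cE$, it suffices to show that $Q_j\le C(1+\nu/\kappa^2)\,e$ pointwise
for $j=1,2,3$. This is clear for $Q_2$. By \eqref{range}, the exponents $\theta-1$ and
$(\gamma-\theta)/2$ lie in $[0,(\gamma-1)/2]$, so Lemma \ref{lem_tangent} gives
\begin{equation}\label{dens}
\rho\,(\rho^{\theta-1}-r^{\theta-1})^2+\rho\,\bigl(\sqrt{g(\rho)}-\sqrt{g(r)}\bigr)^2
\le C\,H(\rho|r).
\end{equation}
From $\kappa(v-V)=\im(z-Z)$ and $u-U=\re(z-Z)-\frac\nu\kappa\im(z-Z)$, we also have
\begin{equation}\label{vel}
|v-V|\le\frac1\kappa|z-Z|,\qquad |u-U|\le\frac\eps\kappa|z-Z| .
\end{equation}

\noindent{\it The term $Q_1$.} By \eqref{L},
$(L_\rho-L_r)\Phi=\Phi\,(v-V)+(\rho^{\theta-1}-r^{\theta-1})\dive\Phi$. The norm of $\cA$ is
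at most $C\eps$, and the first two space derivatives of $Z$ are bounded by $C$. Hence, by
\eqref{dens} and \eqref{vel},
$$|Q_1|\le C\rho\,|z-Z|\bigl(|u-U|+\eps|v-V|+|\rho^{\theta-1}-r^{\theta-1}|\bigr)
\le C\,\frac\eps\kappa\,e .$$
It remains to note that $\eps/\kappa\le\eps^2/\kappa^2=1+\nu^2/\kappa^2\le1+M\nu/\kappa^2$.

\smallskip

\noindent{\it The term $Q_3$.} Put $\alpha=\sqrt{g(\rho)}$ and $\beta=\sqrt{g(r)}$. Young's
inequality and $\frac12(\alpha+\beta)^2\le\alpha^2+\beta^2$ give
\begin{align*}
-(\alpha^2v-\beta^2V)\cdot(v-V)
&=-\alpha^2|v-V|^2-(\alpha-\beta)V\cdot(\alpha+\beta)(v-V)\\
&\le\beta^2|v-V|^2+\frac12(\alpha-\beta)^2|V|^2 .
\end{align*}
Both $\beta$ and $V$ are bounded. Multiplying by $\nu\rho$ and using \eqref{dens} and
\eqref{vel}, we conclude that $Q_3\le C(\nu/\kappa^2+\nu)\,e$, where $\nu\le M$.
\end{proof}

As $\cE$ is bounded and $b^\nu$ is continuous, Gronwall's lemma applies.

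\begin{cor}\label{cor_gron}
Under the same assumptions, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{diss}
\cE(t)\le\cE(0)\exp(F^\nu t)+b^\nu(t)
+F^\nu\int_0^tb^\nu(\xi)\exp(F^\nu(t-\xi))\,d\xi .
\end{equation}
\end{cor}

\subsection{Dissipative solutions and uniqueness}

Following \cite{BGL}, we turn \eqref{diss} into a definition.

\begin{defi}\label{def_diss}
A finite energy triple, satisfying Definition \ref{def_weak}\,(ii) if $\nu>0$, is a
\emph{dissipative solution} with data \eqref{data} if \eqref{diss} holds for every regular
pair.
\end{defi}

Any smooth $U$ gives a regular pair, once the mass equation is solved from a smooth positive
datum. For $\nu=0$, the definition in \cite{BGL} has an absolute value in the integrand of
$b^0$. This increases the right-hand side of \eqref{diss}, so that version follows from ours.

\begin{theorem}\label{th_uniq}
Assume \eqref{range} and $0\le\nu<\eps$. Every weak solution is a dissipative solution. If
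$(r,U)$ is a strong solution with initial value $(\rho_0,u_0)$, then every dissipative
solution with these data coincides a.e.\ with $(r,U,V)$.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{cor_gron}. In the second, $b^\nu=0$ and $\cE(0)=0$, so
$e=0$ a.e.\ by \eqref{diss}. Strict convexity of $H$ gives $\rho=r>0$. Then $z=Z$, and
\eqref{vel} gives $u=U$ and $v=V$.
\end{proof}

\begin{rem}
If $s=-1$ and $\nu=0$, the imaginary part of \eqref{complex} reads
$\eps(\partial_t\nabla\rho+\nabla\dive(\rho u))=0$ and follows from \eqref{mass}. As observed
in \cite{BGL}, the theorem thus applies to all finite energy weak solutions of the quantum
Euler system which satisfy the energy inequality.
\end{rem}

\section{From Navier-Stokes-Korteweg to Euler-Korteweg: the viscous limit}\label{sec_lim}

We now fix $\eps$ and the data \eqref{data}, and let the viscosity tend to zero.

\begin{theorem}\label{th_lim}
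Assume \eqref{range}. Let $(\rho_n,u_n,v_n)$ be weak solutions with viscosities $\nu_n\to0$.
Along a subsequence,
\begin{equation}\label{conv}
\rho_n\overset{\star}{\rightharpoonup}\rho\ \hbox{ in }L^\infty(0,T;L^\gamma(\Omega)),\qquad
\sqrt{\rho_n}\,z_n\overset{\star}{\rightharpoonup}\Lambda\ \hbox{ in }
L^\infty(0,T;L^2(\Omega)).
\end{equation}
For any such limit, define $z=u+i\eps v$ by $z=\Lambda/\sqrt\rho$ where $\rho>0$ and $z=0$
elsewhere. Then $(\rho,u,v)$ is a dissipative solution of the Euler-Korteweg system with the
same data.
\end{theorem}

The convergence theorem of \cite[Section 5]{BGL}, from the quantum Navier-Stokes system to
the quantum Euler system, is the case where $s=-1$ and $\Lambda$ is assumed to be of the form
$\sqrt\rho\,(u+i\eps v)$.

\begin{proof}
The initial entropies are bounded and $\kappa_n\to\eps$. By \eqref{entropy}, $\rho_n$ is
bounded in $L^\infty(0,T;L^\gamma)$, while $\sqrt{\rho_n}\,u_n$ and $\sqrt{\rho_n}\,v_n$ are
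bounded in $L^\infty(0,T;L^2)$. This gives \eqref{conv} along a subsequence.

The function $\rho_n^\theta$ is bounded in $L^\infty(0,T;W^{1,1})$. By Rellich's theorem and
the inequality $|x-y|^\theta\le|x^\theta-y^\theta|$, the densities $\rho_n(t)$ stay in a
fixed compact subset of $L^1(\Omega)$. By \eqref{wmass}, after a modification on a null set
of times, they are uniformly Lipschitz in $t$ with values in $(W^{1,\infty})'$. The two
distances are uniformly equivalent on this compact set, so Ascoli's theorem shows that
$\rho_n\to\rho$ in $C([0,T];L^1)$. Consequently $\sqrt{\rho_n}\to\sqrt\rho$ in
$L^\infty(0,T;L^2)$ and, since $\theta<\gamma$, $\mu(\rho_n)\to\mu(\rho)$ in
$L^\infty(0,T;L^1)$. It follows that
$$\rho_nz_n\rightharpoonup\sqrt\rho\,\Lambda=\rho z\qquad\hbox{weakly in }
L^1((0,T)\times\Omega).$$
The imaginary part of this relation gives $\rho v=\nabla\mu(\rho)$, so the limit has finite
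energy.

Fix a regular pair. Then $Z_n=U+\zeta_nV$ tends to $Z=U+i\eps V$ and $\sR^{\nu_n}$ tends to
$\sR^0$ in $L^\infty$, while $F^{\nu_n}\to F^0$ and $\cE_n(0)\to\cE(0)$. By the convergence
of $\rho_n$ and $\rho_nz_n$, the functions $b^{\nu_n}$ tend pointwise and boundedly to $b^0$.
The right-hand side of \eqref{diss} therefore converges pointwise and boundedly.

On the left-hand side we drop the dissipation. We have
$\sqrt{\rho_n}(z_n-Z_n)\rightharpoonup\Lambda-\sqrt\rho\,Z$ in $L^2((0,T)\times\Omega)$, and
$|\Lambda-\sqrt\rho\,Z|^2\ge\rho|z-Z|^2$. Weak lower semicontinuity of the $L^2$ and
$L^\gamma$ norms gives
$$\int_J\cE(t)\,dt\le\liminf_{n\to\infty}\int_J\cE_n(t)\,dt$$
for every interval $J\subset(0,T)$. Hence \eqref{diss} with $\nu=0$ holds after integration
over any $J$, and so for a.e.\ $t$.
\end{proof}

\section{Appendix}

\subsection{A lemma on modulated powers}

\begin{lem}\label{lem_tangent}
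Let $\gamma>1$ and $0\le a\le(\gamma-1)/2$. For all $\rho\ge0$ and $r>0$,
$$\rho\,(\rho^a-r^a)^2\le(\gamma-1)\,r^{2a+1-\gamma}H(\rho|r).$$
\end{lem}

\begin{proof}
By homogeneity we may take $r=1$. The quantity $|\rho^a-1|$ is nondecreasing in $a$, and the
convex function $\rho^{(\gamma+1)/2}$ lies above its tangent line
$1+\frac{\gamma+1}2(\rho-1)$. Thus
\[
\rho\,(\rho^a-1)^2\le\rho^\gamma-2\rho^{(\gamma+1)/2}+\rho
\le\rho^\gamma-1-\gamma(\rho-1)=(\gamma-1)H(\rho|1).\qedhere
\]
\end{proof}

\subsection{Correspondence with the definitions of \cite{BGL}}\label{sec_dict}

This subsection is not used above. It checks that our hypotheses are no stronger than those
of \cite{BGL}. We read that paper with its evident misprints corrected, such as the factor
$1/2$ in the entropy and some signs in the stress terms and in the residuals.

\smallskip

\noindent{\it Weak solutions.} Write $\bG=\bG(w)+i\bG(\bar v)$. The real and imaginary parts
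of \eqref{wmom} are the weak forms of
\begin{align*}
\partial_t(\rho w)+\dive(\rho w\otimes u)+\nabla p(\rho)
&=\dive\cB\bigl(\nu\bG(w)+\kappa\,\tp\bG(\bar v)\bigr),\\
\partial_t(\rho\bar v)+\dive(\rho\bar v\otimes u)
&=\dive\cB\bigl(\nu\bG(\bar v)-\kappa\,\tp\bG(w)\bigr).
\end{align*}
The chain rule of Section \ref{sec_weak} with $q=2-1/\theta$ gives
$\mu(\rho)v=\frac\theta{2\theta-1}\nabla\rho^{2\theta-1}$, so $\bG(\bar v)$ is symmetric.
Since $\theta-1=\lambda/(2\mu)$, these are the augmented equations of \cite{BGL}. Their
tensors are $\bT^{EuK}(\cdot)=\bG(\cdot)$ if $\nu=0$, and $\bT(w)=\re\bT$,
$\bT(\bar v)=\im\bT$ if $\nu>0$. With this notation, \eqref{entropy} is their energy
inequality.

\smallskip

\noindent{\it Strong solutions.} In \cite{BGL}, a strong solution is a solution $(r,U,V)$ of
the augmented system with $r$ and $1/r$ bounded, $U,V\in X$ and
$\nabla r\in L^2(0,T;L^\infty)\cap L^1(0,T;W^{1,\infty})$. The constraint $rV=\nabla\mu(r)$
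is imposed only at $t=0$. Let us verify that it persists. The equation for $V$ is
$$r(\partial_tV+\nabla V\,U)
=\dive\bigl(\mu(r)(\nu\nabla V-\nu\,\tp\nabla V-\cB\,\tp\nabla U)\bigr).$$
By the computation leading to \eqref{eqV}, the gradient field $V_*=\nabla\mu(r)/r$ solves the
same equation, with all terms in $L^1(0,T;L^\infty)$. Subtracting the two equations and
multiplying by $\delta=V-V_*$, we get
$$\frac d{dt}\int_\Omega r|\delta|^2
=-\nu\int_\Omega\mu(r)\,|\nabla\delta-\tp\nabla\delta|^2\le0 .$$
Hence $\delta=0$ and $(r,U)$ is a regular pair. The real part of \eqref{eqZ} then shows that
$\sR^\nu=0$.

\subsection{Notation for the operators}\label{sec_op}

For vectors $a$, $b$ and a matrix field $\Phi$,
$$(\nabla a)_{jk}=\partial_ka_j,\qquad(a\otimes b)_{jk}=a_jb_k,\qquad
(\dive\Phi)_j=\sum_k\partial_k\Phi_{jk},\qquad D(a)=\frac12(\nabla a+\tp\nabla a).$$
These operations, the trace and the transposition $\tp$ are extended linearly to complex
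fields, without conjugation. The scalar products are
$$a\cdot b=\sum_j(\re a_j\re b_j+\im a_j\im b_j),\qquad
N:N'=\sum_{j,k}(\re N_{jk}\re N'_{jk}+\im N_{jk}\im N'_{jk}),$$
and $\cA^*$ is the adjoint of $\cA$ for the second one. We use the convention $\rho^0=1$.

\end{document}
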